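\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of Mitchell's theorem on the Singular Cardinal Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Singular Cardinal Hypothesis (SCH) fails when some singular strong limit cardinal $\kappa$ has $2^\kappa>\kappa^+$. The first models of this situation came from work of Silver and Prikry and used supercompactness. Building on work of Woodin, Gitik \cite{G89} reduced the hypothesis to $o(\kappa)=\kappa^{++}$.

In the other direction, Dodd and Jensen \cite{DJ} showed that a measurable cardinal is needed, and Mitchell \cite{Mi92} raised the lower bound. We give a short proof of his theorem.

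\begin{theorem}\label{main}
Let $\kappa$ be a singular strong limit cardinal with $2^\kappa>\kappa^+$.
\begin{enumerate}
\item[(i)] Some inner model satisfies $\forall\alpha<\kappa\,\exists\nu<\kappa\ o(\nu)\ge\alpha$. In particular, $\mathrm{Con}(\neg\mathrm{SCH})$ implies $\mathrm{Con}(\exists\kappa\,\forall\alpha<\kappa\,\exists\nu<\kappa\ o(\nu)\ge\alpha)$.
\item[(ii)] If $\cf(\kappa)>\omega$, then some inner model satisfies $o(\kappa)=\kappa^{++}$.
\end{enumerate}
\end{theorem}

Both clauses have since been strengthened \cite{G91,G93,GM}; see \cite{Mi10} for an exposition. All the proofs known to us rest on a refined covering lemma. It names each indiscernible of a covering set in terms of smaller ordinals, by means of a least indiscernible function and a least accumulation point function, and shows that these functions are nearly independent of the covering set. To this \cite{Mi92} adds a theory of supports for (ii), and a transfinite construction of maximal systems of indiscernibles for (i). Gitik \cite{G91} combines it with Shelah's pcf theory \cite{Sh} and reaches the optimal bound $o(\kappa)=\kappa^{++}$ in (i).

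Our proof uses none of this apparatus, and it does not recover Gitik's improvement. It starts where \cite{Mi92} starts, from the basic construction that attaches an iteration and a Skolem function $h\in K$ to a single covering set.

For (ii) we count measures instead of indiscernibles. If $2^\kappa>\kappa^+$, then Fodor's lemma gives an increasing $\omega$-sequence of ordinals which, together with its supremum, all belong to the same measure. This puts a measure used in the iteration into the collapse of the covering set, which is impossible. For (i) we show that any small set lying in a covering set $X$ can be closed under the indiscernibles of $X$ in $\omega$ steps, without leaving $X$. By elementarity, countably many such closures then cover the ordinals below $\kappa$ of every covering set with a given size and Skolem function.

Several ingredients are borrowed. Lemma~\ref{threads}(c) and its proof are Mitchell's \cite[Lemma 2.6]{Mi92}, as is the device of replacing a measure on $\kappa$ by its trace on a later indiscernible \cite[\S3]{Mi92}. The use of elementarity to pass from the $\omega$-sequences in a covering set to all $\omega$-sequences goes back to Jensen and Mitchell; see \cite[\S\S2, 4]{Mi92} and, more recently, \cite{SZ}. Pressing down along a $\kappa^{++}$-sequence of functions is an idea from \cite{G91}. We build our sequence by hand, in the manner of the elementary proofs of Silver's theorem \cite{BP,GH}; for related covering theorems modulo normal ideals see \cite{Sh,E}. As far as we know, the two arguments outlined in the previous paragraph are new.

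Section~2 states the core model theory that we quote and proves three lemmas about a single covering set. Clause (ii) is proved in section~3 and clause (i) in section~4. The lemmas of these two sections are independent of each other.

\subsection*{Notation}
Throughout, $\kappa$ is a singular strong limit cardinal and $\delta=\cf(\kappa)$, so that $2^\kappa=\kappa^\delta$. Since a measure of order $\alpha<\kappa$ on $\kappa$ concentrates on cardinals of order $\alpha$, the conclusion of (ii) implies that of (i). We may therefore assume from now on that
\[
\text{no inner model satisfies }o(\kappa)=\kappa^{++}.
\]
It follows that every extender on the sequence of a mouse is a normal measure. Indeed, a mouse whose top extender is not a measure has cardinals $\mu$ below its critical point with $o(\mu)=\mu^{++}$. Iterating the top extender of a countable such mouse through the ordinals leaves an inner model with such a $\mu<\omega_1$, and iterating a measure on $\mu$ then moves $\mu$ to $\kappa$. Hence the core model $K$ exists and is built from measures, and iterations are linear.

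We use the standard facts about mice and their iterations, including the copying construction, as in \cite{St}. A measure on $\alpha$ is indexed at the $\alpha^{++}$ of its ultrapower. For total measures $U,U'$ on the same cardinal of a mouse $M$, we write $U\lhd U'$ if $U$ precedes $U'$ on the sequence of $M$; in that case $U\in\Ult(M,U')$. If $i\colon M\to M'$ and $U$ is the top measure of $M$, then $i(U)$ means the top measure of $M'$.

Fix a cardinal $\lambda$ with $\delta\le\lambda<\kappa$, to be specified in sections 3 and 4. Fix also a continuous increasing sequence $(\gamma_j:j<\delta)$ of cardinals above $\lambda$ with supremum $\kappa$. Let $\tau$ be a large cardinal of cofinality greater than $\kappa$ such that $H_\tau$ reflects the finitely many formulas we use, among them the definition of $K$. A \emph{covering set} is an $X\prec H_\tau$ such that
\[
|X|<\kappa,\qquad {}^\lambda X\subseteq X,\qquad (\gamma_j:j<\delta)\in X .
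\]
Such an $X$ includes $2^\lambda\cup\{\kappa\}$, and $X\cap\kappa$ is cofinal in $\kappa$. If $\gamma=\gamma^\lambda<\kappa$, then every subset of $H_\tau$ of size at most $\gamma$ is included in a covering set of size $\gamma$. We write $\pi\colon N\cong X$ for the inverse of the transitive collapse, $\bar x$ for $\pi^{-1}(x)$, and $\bar K$ for $K^N$. Note that ${}^\omega N\subseteq N$.

\section{The Covering Lemma}

The following theorem collects what we quote. Part (B) is Mitchell's basic covering construction, which \cite{Mi92} also takes as given. Published accounts are in \cite[Theorem 1.1 and \S1.2]{GM} and \cite[\S4]{Mi10}. The former assumes only that there is no sharp for a strong cardinal, so it applies under our hypothesis. The theorem says nothing about how different covering sets are related.

\begin{theorem}\label{cov}
\textup{(A)} The set $K\cap H_{\kappa^+}$ has size $\kappa^+$. If $U$ is a normal $K$-ultrafilter and $\Ult(K,U)$ is well founded, then $U\in K$.

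\textup{(B)} Let $X$ be a covering set, and let $\eta\in X$ be a cardinal of $K$ with $\eta\le\kappa$, $|X|<|\eta|$ and $\sup(X\cap\eta)=\eta$. In the comparison of $K$ with $\bar K$ only $K$ moves, and $\bar K$ is an initial segment of the last model. From its last drop before reaching $\bar\eta$ until it reaches $\bar\eta$, the comparison is an iteration $(M_\nu:\nu\le\theta)$ of a mouse, possibly with $\theta=0$. Write $i_{\mu\nu}$ for its maps, $U_\nu$ for the measure applied to $M_\nu$, and $\kappa_\nu$ for the critical point of $U_\nu$. Then the following hold.
\begin{enumerate}
\item The $\kappa_\nu$ are strictly increasing and below $\bar\eta$. The models $M_\nu$ and $\bar K$ have the same subsets of $\kappa_\nu$. The models $M_\nu$, $M_{\nu+1}$ and $\bar K$ agree below the index of $U_\nu$, which is the $\kappa_\nu^{++}$ of $\bar K$.
\item $M_\theta$ agrees with $\bar K$ below $\bar\eta$, has the same bounded subsets of $\bar\eta$, and contains every subset of $\bar\eta$ in $\bar K$.
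\item The maps $i_{\mu\nu}$ preserve the canonical Skolem functions $h_\nu$ of the $M_\nu$. There is $\bar\rho<\bar\eta$, with $\bar\rho\le\kappa_0$ if $\theta>0$, such that every element of $M_\nu$ is $h_\nu(s)$ for a finite sequence $s$ from $\bar\rho\cup\{\kappa_\mu:\mu<\nu\}$.
\item $\pi\restriction(\bar K|\bar\eta)$ extends to a $\Sigma_0$-elementary map $\tilde\pi\colon M_\theta\to m$, where $m\in K$ is transitive and $|m|=|\eta|$. There is a partial function $h\in K$ from $\eta^{<\omega}$ to $m$ such that $\tilde\pi(h_\theta(s))=h(\pi(s))$ whenever $s\in\bar\eta^{<\omega}$ and $h_\theta(s)$ is defined.
\end{enumerate}
\end{theorem}

Fix these objects for each pair $(X,\eta)$, and put $\rho=\pi(\bar\rho)$. When $\eta$ is not mentioned it is $\kappa$, and we then write $h^X$ and $\rho^X$ if necessary. By (A) there are at most $\kappa^+$ functions $h^X$. For the rest of this section $X$ and $\eta$ are as in (B).

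\begin{definition}
The ordinals $\pi(\kappa_\nu)$ for $\nu<\theta$ are the \emph{indiscernibles}. Put $a_\nu=i_{\nu\theta}(\kappa_\nu)$. A \emph{gap} is an interval $[c,\alpha)$ such that $c=\pi(\kappa_\nu)$ for some $\nu$, $\alpha\in X$, $c<\alpha\le\eta$ and $\bar\alpha\le a_\nu$. A \emph{thread} is a set of the form $\{\nu<\theta:a_\nu=\beta\}$.
\end{definition}

\begin{lemma}\label{skolem}
Suppose that $c,\alpha\in X$, $\rho\le c<\alpha\le\eta$, and $[c,\alpha)$ is not a gap. Then $h(s)\in X\cap[c,\alpha)$ for some $s\in(X\cap c)^{<\omega}$. In particular, if $c\in X\cap[\rho,\eta)$ is not an indiscernible, then $c=h(s)$ for such an $s$.
\end{lemma}

\begin{proof}
Let $\nu$ be least with $\kappa_\nu\ge\bar c$, or let $\nu=\theta$ if there is no such stage. By \ref{cov}(3) we have $\bar c=h_\nu(s)$ for some $s\in\bar c^{<\omega}$, and so $i_{\nu\theta}(\bar c)=h_\theta(s)$. This ordinal is $a_\nu$ if $c$ is an indiscernible, and is $\bar c$ otherwise. In both cases it lies in $[\bar c,\bar\alpha)$. Now apply $\tilde\pi$. For the last sentence take $\alpha=c+1$.
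\end{proof}

\begin{lemma}\label{notinN}
No $U_\nu$ is a member of $N$.
\end{lemma}

\begin{proof}
We first check that $\Ult(\bar K,U_\nu)$ is well founded. Let $P$ be the last model of the whole comparison. Use $i_{\nu,\nu+1}$ to copy the iteration leading from $M_\nu$ to $P$ onto the mouse $M_{\nu+1}$. This gives a well founded $P'$ and a $\Sigma_0$-elementary $\sigma\colon P\to P'$ which agrees with $i_{\nu,\nu+1}$ on subsets of $\kappa_\nu$. Then $[f]\mapsto\sigma(f)(\kappa_\nu)$ embeds $\Ult(\bar K,U_\nu)$ into $P'$.

If $U_\nu\in N$, then \ref{cov}(A) and the elementarity of $\pi$ give $U_\nu\in\bar K$. Hence $U_\nu$ is constructed in $\bar K$ before $\kappa_\nu^{++}$, and $U_\nu\in M_{\nu+1}$ by \ref{cov}(1). But no measure belongs to its own ultrapower.
\end{proof}

\begin{lemma}\label{threads}
\textup{(a)} If $\mu<\nu$ lie in one thread, then $i_{\mu\nu}(\kappa_\mu)=\kappa_\nu$. If $\nu$ is a limit point of a thread $T$ and $\nu<\sup T$, then $\nu\in T$ and $\kappa_\nu=\sup_{\mu<\nu}\kappa_\mu$.

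\textup{(b)} For any $\beta$, the function $\nu\mapsto a_\nu$ is nonincreasing on $\{\nu:\kappa_\nu<\beta\le a_\nu\}$. Hence this set meets only finitely many threads.

\textup{(c)} Suppose that $\mu_0<\mu_1<\cdots$ and $\nu=\sup_n\mu_n$ all lie in one thread. Then for all large $n$ there is a measure $U'_n$ of $M_{\mu_n}$ such that $U_{\mu_n}\lhd U'_n$ and $i_{\mu_n\nu}(U'_n)=U_\nu$.
\end{lemma}

\begin{proof}
(a) The first sentence holds because $i_{\nu\theta}$ is injective. For the second, put $\zeta=\sup_{\mu<\nu}\kappa_\mu$. Since $M_\nu$ is the direct limit of the $M_\mu$ with $\mu\in T\cap\nu$, we have $i_{\mu\nu}(\kappa_\mu)=\zeta$ for these $\mu$. So $i_{\nu\theta}(\zeta)=a_\mu$, which exceeds $\zeta$ because $T$ has a member above $\nu$. Thus $\kappa_\nu=\zeta$ and $a_\nu=a_\mu$.

(b) Let $\mu<\nu$ be in the set. If $i_{\mu\nu}(\kappa_\mu)<\kappa_\nu$, then this ordinal is fixed by $i_{\nu\theta}$, so $a_\mu<\kappa_\nu<\beta$, which is false. Hence $i_{\mu\nu}(\kappa_\mu)\ge\kappa_\nu$, and $a_\mu\ge a_\nu$.

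(c) For large $n$ we have $U_\nu=i_{\mu_n\nu}(U'_n)$, where $U'_n$ is a total measure on $\kappa_{\mu_n}$ on the sequence of $M_{\mu_n}$. If (c) fails, we may thin out the sequence so that for every $n$ either $U'_n=U_{\mu_n}$ or $U'_n\lhd U_{\mu_n}$. In the second case $U'_n\in\bar K$. Let $D_n$ be the set of $x\subseteq\kappa_\nu$ in $\bar K$ such that $\kappa_{\mu_n}\in x$ in the first case, and such that $x\cap\kappa_{\mu_n}\in U'_n$ in the second. Each $D_n$ is in $N$, and hence so is $(D_n:n<\omega)$.

Any $x\subseteq\kappa_\nu$ in $\bar K$ equals $i_{\mu_n\nu}(x\cap\kappa_{\mu_n})$ for all large $n$. For these $n$,
\[
x\in U_\nu\iff x\cap\kappa_{\mu_n}\in U'_n\iff x\in D_n .
\]
So $U_\nu\in N$, contrary to Lemma~\ref{notinN}.
\end{proof}

\section{Uncountable Cofinality}

Here we prove Theorem~\ref{main}(ii). Assume that $\delta>\omega$ and $2^\kappa>\kappa^+$, and take $\lambda=\delta$. We must reach a contradiction. Put $E=\{\xi<\kappa^{++}:\cf(\xi)=\omega\}$. We use two lemmas, the first of which does not involve $K$.

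\begin{lemma}\label{functions}
There are functions $f_\xi\colon\delta\to\kappa$ for $\xi\in E$, with $f_\xi(j)\ge\gamma_j$ for all $j$, which have the following properties.
\begin{enumerate}
\item[(a)] If $\xi<\xi'$, then $f_\xi<f_{\xi'}$ on a club. If $\xi_0<\xi_1<\cdots$ are in $E$ and have supremum $\xi$, then $f_\xi=\sup_nf_{\xi_n}$ on a club.
\item[(b)] Suppose that for stationarily many $\xi\in E$ we are given a function $s_\xi$, defined on a stationary subset of $\delta$, with $s_\xi(j)\in f_\xi(j)^{<\omega}$. Then some function $s$ with stationary domain is a restriction of stationarily many of the $s_\xi$.
\end{enumerate}
\end{lemma}

In the second lemma, ``sufficiently large'' means above some bound less than $\kappa$.

\begin{lemma}\label{measures}
Let $X$ be a covering set. To each sufficiently large indiscernible $c$ one can assign a measure $W_c\in X$ of $K$, on some $\alpha_c<\kappa$, so that the following hold.
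\begin{enumerate}
\item[(a)] $W_c=h^X(s)(\gamma_k)$ for some $s\in c^{<\omega}$ and $k<\delta$.
\item[(b)] For every function $A\colon\kappa^{<\omega}\to\mathcal P(\kappa)$ in $K$, all sufficiently large indiscernibles $c$ satisfy
\[
\forall s\in c^{<\omega}\ \bigl(c\in A(s)\iff A(s)\cap\alpha_c\in W_c\bigr).\tag{$*$}
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(ii) from the lemmas]
Let $E_0$ be the set of $\xi\in E$ for which there is a covering set $X$ containing $f_\xi$ such that, for stationarily many $j$, the ordinal $f_\xi(j)$ is not an indiscernible of $X$. For such $\xi$ and $X$, Lemma~\ref{skolem} gives $f_\xi(j)=h^X(s_\xi(j))$ on a stationary set, with $s_\xi(j)\in f_\xi(j)^{<\omega}$. If $E_0$ were stationary, we could make $h^X$ constant on a stationary subset and apply \ref{functions}(b). Two different $f_\xi$ would then agree on a stationary set, contrary to \ref{functions}(a). So $E_0$ is nonstationary.

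For each $\xi\in E\setminus E_0$ choose a covering set $X_\xi$ containing $f_\xi$. For club many $j$ the ordinal $f_\xi(j)$ is an indiscernible of $X_\xi$, and Lemma~\ref{measures} assigns to it a measure
\[
W_\xi(j)=h^{X_\xi}(s_\xi(j))(\gamma_{k_\xi(j)}),\qquad s_\xi(j)\in f_\xi(j)^{<\omega},\quad k_\xi(j)<\delta .
\]
There are at most $\kappa^+$ pairs $(h^{X_\xi},k_\xi)$, so this pair is constant on a stationary set. By \ref{functions}(b) there are stationary sets $E_1\subseteq E\setminus E_0$ and $S\subseteq\delta$ such that $W_\xi\restriction S$ is the same function on $S$ for all $\xi\in E_1$.

Choose $\xi_0<\xi_1<\cdots$ in $E_1$ whose supremum $\xi_\omega$ is also in $E_1$. Let $X$ be a covering set containing $f_{\xi_n}$ for all $n\le\omega$. From now on the notation of section~2 refers to $X$. Put $A(s)=h^X(s)\cap\kappa$, with $A(s)=\varnothing$ if $h^X(s)$ is undefined. Intersecting $S$ with countably many clubs, we find $j\in S$ such that the ordinals $c_n=f_{\xi_n}(j)$ have these properties:
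\begin{itemize}
\item $c_0<c_1<\cdots$ and $\sup_{n<\omega}c_n=c_\omega$;
\item $c_\omega$ is an indiscernible of $X$, say $c_\omega=\pi(\kappa_\nu)$ (here we use $\xi_\omega\notin E_0$);
\item for every $n\le\omega$, $(*)$ holds for $A$, the ordinal $c_n$ and the measure $W_{\xi_n}(j)$.
\end{itemize}
The measure $W_{\xi_n}(j)$ does not depend on $n$. Hence for $s\in c_n^{<\omega}$ we have $c_n\in A(s)$ if and only if $c_\omega\in A(s)$.

Let $x\subseteq\kappa_\nu$ be in $\bar K$. By \ref{cov}(1) and (3), $i_{\nu\theta}(x)=h_\theta(s)$ for some $s\in\kappa_\nu^{<\omega}$. For all $n$ so large that $s\in\bar c_n^{<\omega}$, clause \ref{cov}(4) gives
\[
x\in U_\nu\iff\kappa_\nu\in h_\theta(s)\iff c_\omega\in A(\pi(s))\iff c_n\in A(\pi(s))\iff\bar c_n\in x .
\]
Since $(\bar c_n:n<\omega)\in N$, it follows that $U_\nu\in N$. This contradicts Lemma~\ref{notinN}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{functions}]
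In this proof $e$ and $g$ denote functions from $\delta$ to $\kappa$.

\begin{claim}
For every $\mathcal F\subseteq{}^\delta\kappa$ of size at most $\kappa^+$ there are $e$ and a family $\mathcal F'\supseteq\mathcal F$ of size at most $\kappa^+$ such that
\begin{enumerate}
\item $e(j)\ge\gamma_j$ for all $j$, and $e$ agrees with no member of $\mathcal F$ on an unbounded set;
\item if $g\le e$ on a stationary set $S$, then $g$ agrees with a member of $\mathcal F'$ on a stationary subset of $S$.
\end{enumerate}
\end{claim}

By recursion on $\varepsilon<\kappa^+$ we define continuous increasing sequences $(R^\varepsilon_j:j<\delta)$ of subsets of $\kappa$ with $|R^\varepsilon_j|=\gamma_j$. At stage $\varepsilon$, let $(Q_\beta:\beta<\kappa)$ be a list of members of $[\kappa]^{<\kappa}$ which contains every $R^{\varepsilon'}_j$ with $\varepsilon'<\varepsilon$, and also the range of the $\varepsilon$th member of $\mathcal F$ if there is one. Put
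\[
R^\varepsilon_j=\gamma_j\cup\bigcup\{Q_\beta:\beta<\gamma_j\text{ and }|Q_\beta|<\gamma_j\}.
\]
Thus each listed set is included in some $R^\varepsilon_j$. Let $\mathcal G$ be the set of all $g$ whose range is included in some $R^\varepsilon_j$. Then $\mathcal F\subseteq\mathcal G$, and $|\mathcal G|\le\kappa^+$ because $\kappa$ is a strong limit.

Take a covering set $X$ containing the array $(R^\varepsilon_j)_{\varepsilon,j}$, and write $R_j=R^\varepsilon_j$ for $\varepsilon=\sup(X\cap\kappa^+)$. By elementarity and the construction, the range of each $g\in X\cap\mathcal G$ is included in some $R_j$. Since $\kappa^\delta>\kappa^+$, the set $X$ also contains a function outside $\mathcal G$, so no $R_j$ includes $X\cap\kappa$. Define
\[
e(j)=\min\bigl((X\cap\kappa)\setminus R_j\bigr).
\]
Then $e(j)\ge\gamma_j$, and $e\in X$ because ${}^\delta X\subseteq X$. The function $e$ is eventually different from each member of $X\cap\mathcal G$, and hence by elementarity from each member of $\mathcal G$. This proves (1).

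Suppose that $g\in X$ and $g<e$ on a stationary set $S$. Then $g(j)\in R_j$ for $j\in S$. By continuity and Fodor's lemma, $g$ maps a stationary subset of $S$ into a single $R_k$, and on that subset it agrees with a member of $\mathcal G$. Since $e,\mathcal G\in X$, elementarity gives the same conclusion for every $g$. So (2) holds with $\mathcal F'=\mathcal G\cup\{e\}$, and the claim is proved.

\smallskip
For $\xi<\kappa^{++}$, obtain $e_\xi$ and $\mathcal F_\xi$ by applying the claim to $\bigcup_{\zeta<\xi}\mathcal F_\zeta$. If $\zeta<\xi$, then $e_\zeta<e_\xi$ on a club, by (2) for $e_\zeta$ and (1) for $e_\xi$. For $\xi\in E$ choose a sequence $(\zeta_n:n<\omega)$ cofinal in $\xi$, and let $f_\xi=\sup_ne_{\zeta_n}$. Since $\delta>\omega$, the values of $f_\xi$ are below $\kappa$, and any other cofinal sequence gives the same function on a club. Moreover $e_\zeta<f_\xi\le e_\xi$ on a club for each $\zeta<\xi$. Clause (a) follows.

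For (b), note that if $g<f_\xi$ on a stationary set, then for some $n$ we have $g<e_{\zeta_n}$ on a stationary subset. So $g$ agrees with a member of $\mathcal F_{\zeta_n}$ on a smaller stationary set. Restrict $s_\xi$ to a stationary set on which its values have constant length, and apply this remark to its finitely many coordinates in turn. We obtain $\zeta(\xi)<\xi$ and a restriction of $s_\xi$ to a stationary set, each of whose coordinates is a restriction of a member of $\mathcal F_{\zeta(\xi)}$. By Fodor's lemma $\zeta(\xi)$ is constant on a stationary set. This leaves only $\kappa^+\cdot2^\delta=\kappa^+$ possible restrictions, and one of them occurs stationarily often.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{measures}]
We may assume that the indiscernibles are cofinal in $\kappa$, so that $\cf(\theta)=\delta$.

\begin{claim}
For all large $\mu<\theta$ there are $\nu\in(\mu,\theta]$, a function $F\in M_\mu$ and $k<\delta$ such that $i_{\nu\theta}$ is the identity below $i_{\mu\nu}(\kappa_\mu)$ and
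\[
i_{\mu\nu}(U_\mu)=i_{\mu\theta}(F)(\bar\gamma_k)\in\bar K|\bar\kappa .
\]
\end{claim}

Suppose first that $\bar\gamma_0<\kappa_\mu$ and $a_\mu<\bar\kappa$. By \ref{cov}(2), $\bar\kappa$ is a limit of cardinals of $M_\theta$. So the measure $i_{\mu\theta}(U_\mu)$ on $a_\mu$ is indexed below $\bar\kappa$ and lies in $\bar K|\bar\kappa$. In particular it is not a top measure, and so $U_\mu\in M_\mu$. Take $\nu=\theta$ and $k=0$, and let $F$ be the constant function on $\kappa_\mu$ with value $U_\mu$.

Now suppose that the claim fails for cofinally many $\mu$. All large failures have $a_\mu\ge\bar\kappa$, so by \ref{threads}(b) they eventually lie in a single thread $T$, which is cofinal in $\theta$. Choose failures $\mu_0<\mu_1<\cdots$ in $T$ such that each interval $(\kappa_{\mu_n},\kappa_{\mu_{n+1}})$ contains some $\bar\gamma_j$. Their supremum $\nu$ is below $\theta$, because $\delta>\omega$. By \ref{threads}(a) and the continuity of $(\bar\gamma_j:j<\delta)$, we have $\nu\in T$ and $\kappa_\nu=\bar\gamma_k$ for some $k$.

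By \ref{threads}(c) there are $\mu=\mu_n$ and $U'$ with $U_\mu\lhd U'$ and $i_{\mu\nu}(U')=U_\nu$. Then $i_{\mu\nu}(\kappa_\mu)=\kappa_\nu$ and $i_{\mu\nu}(U_\mu)\lhd U_\nu$, so $i_{\mu\nu}(U_\mu)\in\bar K|\bar\kappa$ by \ref{cov}(1). Let $F\in M_\mu$ represent $U_\mu$ in the ultrapower by $U'$, with each $F(\beta)$ a set of subsets of $\beta$. This means that every $x\subseteq\kappa_\mu$ in $M_\mu$ satisfies
\[
x\in U_\mu\iff\{\beta<\kappa_\mu:x\cap\beta\in F(\beta)\}\in U' .
\]
That statement is $\Pi_1$, so it is preserved by $i_{\mu\nu}$. Hence $i_{\mu\nu}(U_\mu)=i_{\mu,\nu+1}(F)(\kappa_\nu)$. The later critical points exceed the index of $U_\nu$, so $i_{\nu+1,\theta}$ fixes both this measure and $\kappa_\nu$. Therefore $i_{\mu\nu}(U_\mu)=i_{\mu\theta}(F)(\bar\gamma_k)$, and $\mu$ is not a failure after all. This proves the claim.

\smallskip
For $c=\pi(\kappa_\mu)$, with $\mu,\nu,F,k$ as in the claim, put $W_c=\pi(i_{\mu\nu}(U_\mu))$ and $\alpha_c=\pi(i_{\mu\nu}(\kappa_\mu))$. By \ref{cov}(3), $i_{\mu\theta}(F)=h_\theta(s)$ for some $s\in\kappa_\mu^{<\omega}$. Applying $\tilde\pi$ gives (a).

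For (b), suppose first that $A\in X$. Then $\bar A$ is coded by a subset of $\bar\kappa$, so $\bar A\in M_\theta$, and $\bar A\in\ran(i_{\mu\theta})$ for all large $\mu$. For such $\mu$ and $s\in\kappa_\mu^{<\omega}$ there is $y\subseteq\kappa_\mu$ in $M_\mu$ with $i_{\mu\theta}(y)=\bar A(s)\cap a_\mu$. Since $i_{\nu\theta}$ is the identity below $\bar\alpha_c$, we have $i_{\mu\nu}(y)=\bar A(s)\cap\bar\alpha_c$. Thus
\[
\kappa_\mu\in\bar A(s)\iff y\in U_\mu\iff\bar A(s)\cap\bar\alpha_c\in\bar W_c
\]
for all $s\in\kappa_\mu^{<\omega}$, and the elementarity of $\pi$ gives $(*)$.

Finally, suppose that (b) fails for some $A\in K$. Choose an increasing $\delta$-sequence of counterexamples $c$, cofinal in $\kappa$. The corresponding sequence of triples $(c,\alpha_c,W_c)$ belongs to $X$. By elementarity some $A\in X\cap K$ violates $(*)$ at all of these triples, which we have just ruled out.
\end{proof}

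\section{Countable Cofinality}

By section~3, it remains to prove Theorem~\ref{main}(i) when $\delta=\omega$. Suppose that $K$ does not satisfy its conclusion. Then we can choose the infinite cardinal $\lambda<\kappa$ so that
\[
o^K(\alpha)<\lambda\quad\text{for all }\alpha<\kappa .
\]
We show that $2^\kappa=\kappa^+$. The main lemma takes the place of the standard systems of indiscernibles in \cite[\S4]{Mi92}.

\begin{lemma}\label{cover}
For each $h\in K\cap H_{\kappa^+}$ there are sets $B_n$ $(n<\omega)$ of size less than $\kappa$ with the following property. If $Z$ is a covering set of size $2^\lambda$ and $h^Z=h$, then $Z\cap\kappa\subseteq B_n$ for some $n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}(i) from the lemma]
Every countable subset of $\kappa$ is included in a covering set of size $2^\lambda$, and hence in one of the sets $B_n$ for some $h$. There are at most $\kappa^+$ of these sets, and each has fewer than $\kappa$ subsets. So $2^\kappa=\kappa^\omega\le\kappa^+$.
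\end{proof}

To prove Lemma~\ref{cover} we need a property of sequences of gaps which makes no reference to a covering set.

\begin{definition}
Let $c_0<c_1<\cdots$ be ordinals below $\kappa$, and suppose that $c_n<\alpha_n\le\sup_kc_k$ for all $n$. The sequence of intervals $[c_n,\alpha_n)$ is \emph{free} if, for every function $f\in K$, there are only finitely many $n$ such that $f(s)\in[c_n,\alpha_n)$ for some $s\in c_n^{<\omega}$.
\end{definition}

\begin{lemma}\label{gaps}
Let $X$ and $\eta$ be as in Theorem~\ref{cov}\textup{(B)}.
\begin{enumerate}
\item[(a)] If a free sequence has its endpoints in $X$ and $\sup_nc_n=\eta$, then all but finitely many of its intervals are gaps.
\item[(b)] Every sequence of gaps $[c_n,\alpha_n)$ with $c_0<c_1<\cdots$ and $\alpha_n\le\sup_kc_k$ is free.
\item[(c)] At most $\lambda$ gaps have any given right endpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
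Clause (a) follows from Lemma~\ref{skolem}, since $h\in K$.

(b) Write $c_n=\pi(\kappa_{\mu_n})$, $\nu=\sup_n\mu_n\le\theta$ and $\zeta=\sup_nc_n$. The sequence of gaps belongs to $X$, so by elementarity it is enough to consider partial functions $f\colon\zeta^{<\omega}\to\zeta$ in $X\cap K$. Then $\bar f$ is coded by a subset of $\bar\zeta=\sup_n\kappa_{\mu_n}$, so $\bar f\in M_\nu$ by \ref{cov}(1) or (2). For large $n$ the range of $i_{\mu_n\nu}$ contains $\bar f$, and hence every value $\bar f(s)$ with $s\in\kappa_{\mu_n}^{<\omega}$. This range is disjoint from $[\kappa_{\mu_n},i_{\mu_n\nu}(\kappa_{\mu_n}))$, so it suffices to show that $\bar\alpha_n\le i_{\mu_n\nu}(\kappa_{\mu_n})$. If not, then $i_{\mu_n\nu}(\kappa_{\mu_n})$ is below $\bar\zeta$ and is fixed by $i_{\nu\theta}$. Then $a_{\mu_n}<\bar\alpha_n$, contrary to the definition of a gap.

(c) By \ref{threads}(b) it is enough to show that every thread has size at most $\lambda$. Let $\beta_\nu$ be the order type of the $\lhd$-predecessors of $U_\nu$ in $M_\nu$. By \ref{cov}(1), $\beta_\nu=o^{\bar K}(\kappa_\nu)<\lambda$. In the situation of \ref{threads}(c), for large $n$ the map $i_{\mu_n\nu}$ sends $U_{\mu_n}$ and its predecessors to predecessors of $U_\nu$, preserving their order. Thus $\beta_{\mu_n}<\beta_\nu$.

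Suppose that some thread has more than $\lambda$ members, and let $(\nu_\iota:\iota<\lambda^+)$ enumerate an initial segment of it. This sequence is continuous by \ref{threads}(a). The function $\iota\mapsto\beta_{\nu_\iota}$ is constant on a stationary set of ordinals of cofinality $\omega$. Such a set contains an increasing $\omega$-sequence together with its supremum, which contradicts the previous paragraph.
\end{proof}

Call a covering set $Y$ \emph{filled} if $|Y|\cup\{|Y|\}\subseteq Y$.

\begin{lemma}\label{filled}
If $Y$ is a filled covering set and the intervals $[c_n,\alpha_n)$ form a free sequence with all $\alpha_n\in Y$, then $c_n\in Y$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
Put $\eta=\sup_nc_n=\sup_n\alpha_n$. Then $\eta\in Y$, and $Y\cap\eta$ is cofinal in $\eta$ because $\cf(\eta)=\omega$. If $|\eta|\le|Y|$, then $\eta\subseteq Y$ and we are done. So assume that $|Y|<|\eta|$. The ordinal $\eta$ is a cardinal of $K$, since a map in $K$ from a smaller ordinal onto $\eta$ would contradict freeness. Thus Theorem~\ref{cov}(B) applies to $(Y,\eta)$.

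Let $G_n\subseteq Y$ be the set of $c$ such that $[c,\alpha_n)$ is a gap of $(Y,\eta)$. By \ref{gaps}(c) and the closure of $Y$, the sequence $((\alpha_n,G_n):n<\omega)$ belongs to $Y$. Consider the statement that, whenever a sequence of the form $([d_n,\alpha_n):n<\omega)$ is free, $d_n\in G_n$ for all but finitely many $n$. By \ref{gaps}(a) it holds for the sequences in $Y$. By elementarity it holds for all sequences, and in particular for the given one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Let $\mathcal Z$ be the set of covering sets $Z$ of size $2^\lambda$ with $h^Z=h$. Let $\chi$ be a sufficiently large regular cardinal. Choose $X^*\prec H_\chi$ of size less than $\kappa$, closed under $\lambda$-sequences, and containing $H_\tau$, $(\gamma_n:n<\omega)$, $h$ and $\mathcal Z$. Then $X=X^*\cap H_\tau$ is a covering set. For a filled covering set $Y$, put
\[
D(Y)=\{c\notin Y:[c,\alpha)\text{ is a gap of $X$ for some }\alpha\in Y\}.
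\]

We claim that $D(Y)\in X$. For $c\in D(Y)$ let $\alpha(c)$ be the least ordinal in $X\cap Y$ above $c$, so that $[c,\alpha(c))$ is a gap of $X$. Suppose that there were $c_n\in D(Y)$ with $\alpha(c_0)<\alpha(c_1)<\cdots$. Then $c_n<\alpha(c_n)\le c_{n+1}$ by the minimality of $\alpha(c_{n+1})$. So the gaps $[c_n,\alpha(c_n))$ would form a free sequence by \ref{gaps}(b), contrary to Lemma~\ref{filled}. Hence $\alpha(c)$ takes only finitely many values, and $|D(Y)|\le\lambda$ by \ref{gaps}(c). Since $D(Y)\subseteq X$, the claim follows.

Fix $n$, and put $\gamma=2^{\gamma_n}$, so that $\gamma^\lambda=\gamma$. By the claim and the elementarity of $X^*$, we can choose filled covering sets $Y_0,Y_1,\ldots$ of size $\gamma$, each a member of $X^*$, such that
\[
h\in Y_0\quad\text{and}\quad Y_k\cup D(Y_k)\subseteq Y_{k+1}.
\]
Put $B_n=\bigcup_kY_k$. Then $B_n\prec H_\tau$, $|B_n|<\kappa$, $\gamma_n\cup\{\kappa,h\}\subseteq B_n$, and
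\[
\text{if $[c,\alpha)$ is a gap of $X$ and $\alpha\in B_n$, then $c\in B_n$.}\tag{$**$}
\]
Since $X^*$ is closed under $\omega$-sequences, it contains each $B_n$ and also the sequence $(B_n:n<\omega)$. By elementarity it is therefore enough to prove the conclusion of the lemma for $Z\in\mathcal Z\cap X^*$. Such a $Z$ is a subset of $X$, because $2^\lambda\subseteq X^*$.

There is $\beta<\kappa$ such that every gap $[c,\alpha)$ of $Z$ with $c\ge\beta$ is a gap of $X$. Otherwise we could choose an $\omega$-sequence of exceptions whose left endpoints increase to $\kappa$. It would be free by \ref{gaps}(b) for $Z$, and this would contradict \ref{gaps}(a) for $X$.

Choose $n$ with $\gamma_n\ge\max(\beta,\rho^Z)$. We show that $Z\cap\kappa\subseteq B_n$. If not, let $c$ be the least ordinal in $Z\setminus B_n$, so that $\gamma_n\le c<\kappa$. Let $\alpha\le\kappa$ be the least ordinal in $Z\cap B_n$ above $c$. Every value $h(s)$ with $s\in(Z\cap c)^{<\omega}$ belongs to $B_n$, so none of these values lies in $Z\cap[c,\alpha)$. By Lemma~\ref{skolem}, $[c,\alpha)$ is a gap of $Z$, and hence of $X$. Now $(**)$ gives $c\in B_n$, a contradiction.
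\end{proof}

\end{document}
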